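\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}

\begin{document}

\title{Algebraically rigid graphs without short induced cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Altmann, Bigdeli, Herzog and Lu classified the algebraically rigid graphs among those with no induced cycle of length $4$, $5$ or $6$. We give a short proof of their theorem which starts from the definition of rigidity and needs no description of the cotangent module. For one implication we write down the required derivation. For the other we deform a single edge, using a monomial obtained from a minimal dominating set.
\end{abstract}

\maketitle

\section*{Introduction}

Let $G$ be a finite simple graph with vertices $1,\ldots,n$, let $S=K[x_1,\ldots,x_n]$ be a polynomial ring over a field $K$, and let $I\subseteq S$ be the edge ideal of $G$, whose generators are the monomials $x_ix_j$ for the edges $\{i,j\}$. A basic question is whether $S/I$ has non-trivial infinitesimal deformations. For a large class of graphs, including all chordal graphs, Altmann, Bigdeli, Herzog and Lu \cite{ABHL} found that the answer can be read off from the position of the vertices of degree one. The purpose of this note is to prove their theorem by a direct argument.

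\medskip
\noindent{\it Rigid graphs.}
The cotangent module $T^1(S/I)$ consists of the $S$-linear maps $\varphi\colon I\to S/I$ modulo those induced by $K$-derivations of $S$. The graph $G$ is {\em (algebraically) rigid} if $T^1(S/I)=0$. A derivation is given by its values $g_1,\ldots,g_n\in S$ on the variables, and these are arbitrary. So $G$ is rigid precisely when for every $\varphi$ there are $g_1,\ldots,g_n\in S$ with
\begin{equation}\label{trivial}
\varphi(x_ix_j)=x_jg_i+x_ig_j+I\qquad\text{for all edges } \{i,j\}.
\end{equation}
We use nothing else from deformation theory.

As in \cite{ABHL}, vertices of degree one are {\em free}, edges containing a free vertex are {\em leaves}, and edges which meet a leaf other than themselves are {\em branches}. Suppose that $G$ has no induced cycle of length $4$, $5$ or $6$. Then \cite[Theorem 3.10]{ABHL} states that $G$ is rigid exactly when all its edges are branches and all vertices on $3$-cycles lie in leaves.

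\medskip
\noindent{\it Earlier approaches.}
The original proof rests on the description of the multigraded components of $T^1$ due to Altmann and Christophersen \cite{AC}. This is first translated into two conditions $(\alpha)$ and $(\beta)$ on the graphs $G\setminus N[A]$, with $A$ independent. An edge which is not a branch is then isolated by a suitable set $A$. Constructing and verifying $A$ involves comparing neighborhoods within the components of an auxiliary graph, and repeating the analysis in the rigid subgraph $G\setminus N[A]$.

Nematbakhsh \cite{N} avoids \cite{AC} by working with the relations of $I$. He constructs two families of homomorphisms, proves that they generate $\operatorname{Hom}_S(I,S/I)$, determines which of them are trivial, and deduces a rigidity criterion for all graphs \cite[Theorem 3.1]{N}. To our recollection he also rederives the above theorem from this criterion; we have not compared that derivation with ours line by line. We follow his idea of computing with homomorphisms directly, and our comparisons of coefficients are akin to those in \cite[Section 2]{N}. However, we need neither a generating set nor a general criterion.

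\medskip
\noindent{\it Description of contents.}
In Section~\ref{sufficiency} we assume the condition on branches and leaves, and solve (\ref{trivial}) by reading off the $g_i$ from the coefficients of $\varphi$.

Section~\ref{necessity} contains the converse. Its algebraic part, Lemma~\ref{edge}, is a special case of the necessity of $(\alpha)$ and $(\beta)$. We prove it with maps that vanish on all generators but one; these are instances of the two families in \cite{N}, and such maps also occur in \cite{FN}. Its combinatorial part, Lemma~\ref{dominate}, replaces the construction of $A$ in \cite{ABHL} by the observation that any minimal choice is independent. Private neighbors of minimal dominating sets are a standard tool, see for example \cite{CS}, and Levit and Tankus \cite[Section 2.2]{LT} argue in a related way for graphs with no cycles of length $4$, $5$, $6$ at all. The plan of isolating an edge, and the final step concerning $3$-cycles, are taken from \cite{ABHL}. None of the results cited here is used in the proofs.

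\section{Branches, leaves and trivial deformations}
\label{sufficiency}

In this section $G$ is an arbitrary graph.

\medskip
\noindent{\it Notation.}
We write $N(i)$ for the set of neighbors of $i$, and $N[i]=N(i)\cup\{i\}$. For a set $A$ of vertices, $N(A)=\bigcup_{a\in A}N(a)$ and $x_A=\prod_{a\in A}x_a$. The set $A$ is {\em independent} if it contains no edge. A monomial is {\em standard} if it is not in $I$, that is, if its support is independent. Two polynomials are congruent modulo $I$, written $f\equiv g$, if and only if every standard monomial has the same coefficient in both.

A vertex lying on two edges is not free. Hence an edge $\{i,j\}$ is a branch if and only if $i$ or $j$ has a free neighbor outside $\{i,j\}$, and a vertex on a $3$-cycle lies in a leaf if and only if it has a free neighbor.

\medskip
\noindent{\it Construction of the derivation.}
We use twice the following remark. If $t$ is a free neighbor of $i$, and $u$ is a standard monomial not divisible by $x_i$, then $x_tu$ is standard.

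\begin{Proposition}\label{sufficient}
If all edges of $G$ are branches and all vertices on $3$-cycles lie in leaves, then $G$ is rigid.
\end{Proposition}

\begin{proof}
Let $\varphi\colon I\to S/I$ be $S$-linear. For each edge $\{i,j\}$, represent $\varphi(x_ix_j)$ by a linear combination $f_{ij}=f_{ji}$ of standard monomials. Computing $\varphi(x_ix_jx_k)$ in two ways gives
\begin{equation}\label{relation}
x_kf_{ij}\equiv x_jf_{ik}\qquad\text{for } j,k\in N(i).
\end{equation}

(i) {\em Every monomial $u$ of $f_{ij}$ is divisible by $x_i$ or $x_j$.}
Since $\{i,j\}$ is a branch, we may assume that $i$ has a free neighbor $t\neq j$. If $x_i\nmid u$, then $x_tu$ is a standard monomial of $x_tf_{ij}\equiv x_jf_{it}$, and so $x_j\mid u$.

\smallskip
(ii) {\em Fix a vertex $i$ and a monomial $u$. The coefficient of $x_ju$ in $f_{ij}$ is the same for all $j\in N(i)$ such that $x_ju$ is standard.}
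Let $j\ne k$ be two such vertices. If they are not adjacent, then $x_jx_ku$ is standard, and we compare its coefficients in (\ref{relation}). If they are adjacent, then $i$ is on a $3$-cycle and has a free neighbor $t$. As $x_ju$ is standard, $x_i\nmid u$, so $x_tu$ is standard. Since $t$ is adjacent to neither $j$ nor $k$, the first case applies to the pairs $j,t$ and $t,k$.

\smallskip
Let $c_i(u)$ be the common value in (ii), or $0$ if there is no such $j$, and let $g_i$ be the finite sum $\sum_u c_i(u)u$. We claim that $f_{ij}\equiv x_jg_i+x_ig_j$. A standard monomial divisible by neither $x_i$ nor $x_j$ occurs on neither side, by (i). Any other standard monomial is divisible by exactly one of them. If it is $x_ju$, say, then its coefficient is $c_i(u)$ on both sides. This proves (\ref{trivial}).
\end{proof}

\section{Rigidity and short induced cycles}
\label{necessity}

In this section we prove the converse of Proposition~\ref{sufficient} for graphs with no induced cycle of length $4$, $5$ or $6$.

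\medskip
\noindent{\it Deforming a single edge.}
The first lemma holds without any assumption on cycles.

\begin{Lemma}\label{edge}
Let $\{i,j\}$ be an edge of a rigid graph $G$, and let $A$ be an independent set with $i,j\notin N(A)$ and $N(i)\setminus N[j]\subseteq N(A)$. Then
\[
\text{\rm (a)}\ \ N(i)\cap N(j)\subseteq N(A),
\qquad\qquad
\text{\rm (b)}\ \ N(j)\setminus N[i]\not\subseteq N(A).
\]
\end{Lemma}

\begin{proof}
Let $J$ be generated by the edge monomials other than $x_ix_j$, and put $M=(N(i)\cup N(j))\setminus\{i,j\}$. The module $I/J$ is generated by $x_ix_j$, with annihilator $J:x_ix_j\subseteq I+(x_k: k\in M)$. So if a monomial $u$ satisfies $x_ku\in I$ for all $k\in M$, there is an $S$-linear map $I\to S/I$ which kills $J$ and sends $x_ix_j$ to $u+I$. For such $u$, rigidity provides $g_1,\ldots,g_n\in S$ with
\begin{equation}\label{single}
x_jg_i+x_ig_j\equiv u,\qquad x_kg_i+x_ig_k\equiv 0\quad\text{for } k\in N(i)\setminus\{j\}.
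\end{equation}
Since $i,j\notin N(A)$, the monomials $x_A$ and $x_jx_A$ are standard. Moreover $i,j\notin A$, because $i$ and $j$ are adjacent.

(a) Each $k\in M$ lies in $N(j)$ or in $N(A)$, so we may take $u=x_jx_A$. By the first congruence in (\ref{single}), $x_A$ has coefficient $1$ in $g_i$. For $k\in N(i)\cap N(j)$, the monomial $x_kx_A$ therefore has coefficient $1$ in $x_kg_i+x_ig_k\in I$. Hence $x_kx_A\in I$, that is, $k\in N(A)$.

(b) Otherwise $M\subseteq N(A)$ by (a), and we may take $u=x_A$. But the standard monomial $x_A$ does not occur in $x_jg_i+x_ig_j$.
\end{proof}

\medskip
\noindent{\it Minimal dominating sets.}
The next lemma explains where the lengths $4$, $5$ and $6$ come from.

\begin{Lemma}\label{dominate}
Assume that $G$ has no induced cycle of length $4$, $5$ or $6$. Let $\{i,j\}$ be an edge, let $W$ be the set of vertices adjacent to neither $i$ nor $j$, and let $U\subseteq (N(i)\cup N(j))\setminus\{i,j\}$. If $A\subseteq W$ is minimal under inclusion with $U\subseteq N(A)$, then $A$ is independent.
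\end{Lemma}

\begin{proof}
Suppose that $a,b\in A$ are adjacent. By minimality, some $p\in U$ is adjacent to $a$ but not to $b$, and some $q\in U$ is adjacent to $b$ but not to $a$. Take a shortest path from $p$ to $q$ in the subgraph induced on $\{p,i,j,q\}$. It is an induced path with $1$, $2$ or $3$ edges, and its inner vertices are adjacent to neither $a$ nor $b$. Together with the path $q,b,a,p$ it forms an induced cycle of length $4$, $5$ or $6$, a contradiction.
\end{proof}

\medskip
\noindent{\it The classification.}
We now combine the two lemmas.

\begin{Theorem}[Altmann, Bigdeli, Herzog, Lu]\label{main}
For a graph $G$ with no induced cycle of length $4$, $5$ or $6$, the following are equivalent:
\begin{enumerate}
\item[(a)] $G$ is rigid;
\item[(b)] all edges of $G$ are branches, and all vertices on $3$-cycles lie in leaves.
\end{enumerate}
\end{Theorem}

\begin{proof}
(b)$\Rightarrow$(a) is Proposition~\ref{sufficient}.

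(a)$\Rightarrow$(b): Suppose that the edge $\{i,j\}$ is not a branch. Let $W$ be as in Lemma~\ref{dominate}, and put
\[
U=(N(i)\setminus N[j])\cup (N(j)\setminus N[i]).
\]
We check that $U\subseteq N(W)$. By symmetry, let $v\in N(i)\setminus N[j]$. Then $v$ is not free, since $\{i,j\}$ is not a branch. If $N(v)\subseteq N[i]$, then Lemma~\ref{edge}(a), for the edge $\{v,i\}$ and $A=\emptyset$, would give $N(v)\cap N(i)=\emptyset$, making $v$ free. So $v$ has a neighbor $w\notin N[i]$. This $w$ is not adjacent to $j$, for otherwise $i,v,w,j$ would be an induced $4$-cycle. Thus $w\in W$.

Now choose a minimal $A\subseteq W$ with $U\subseteq N(A)$. It is independent by Lemma~\ref{dominate}, and $i,j\notin N(A)$. This contradicts Lemma~\ref{edge}(b). Hence all edges are branches.

Finally, let $i$ be a vertex with no free neighbor, and let $j\in N(i)$. For each $v\in N(i)\setminus N[j]$ the edge $\{i,v\}$ is a branch, so we can choose a free neighbor of $v$. The chosen vertices form a set $A$ with $N(A)=N(i)\setminus N[j]$. This set is independent, because its elements are free and their neighbors are not. By Lemma~\ref{edge}(a) we have $N(i)\cap N(j)\subseteq N(i)\setminus N[j]$, so $N(i)\cap N(j)=\emptyset$. As $j$ was arbitrary, $i$ is on no $3$-cycle.
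\end{proof}

In particular one recovers \cite[Corollaries 3.11 and 3.12]{ABHL}.

\begin{Corollary}
Condition {\rm (b)} of Theorem~\ref{main} characterizes rigidity among chordal graphs. Among graphs with no cycle of length at most $6$, such as forests, the rigid ones are those in which all edges are branches.
\end{Corollary}

\end{document}
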